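\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\im}{\operatorname{im}}

\begin{document}

\title[Unit-regular rings need not be strongly clean]{A short proof that unit-regular rings need not be strongly clean}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Nielsen and \v{S}ter that a unit-regular ring need not be strongly clean. For any field $F$, the multiplication operators and the finite rank operators on the vector space $F(x)$ generate a unit-regular ring, in which a rank one perturbation of $x$ is not strongly clean. The proof uses only elementary linear algebra. It also covers one-sided versions of strong cleanness, and it adapts to the ring of the original example.
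\end{abstract}

\maketitle

\section{Introduction}

Unit-regular rings were introduced by Ehrlich \cite{Ehrlich} as a special class of von Neumann regular rings. An element $b$ of a ring $R$ is \emph{unit-regular} if $bub=b$ for some unit $u\in R$, and $R$ is \emph{unit-regular} if all of its elements are. The basic example is the endomorphism ring of a finite-dimensional vector space.

Nicholson \cite{Nicholson77,Nicholson99} studied additive decompositions of a similar kind. An element $a\in R$ is \emph{clean} if $a=e+u$ with $e$ an idempotent and $u$ a unit, and \emph{strongly clean} if these can be chosen with $eu=ue$. The ring is called (strongly) clean if each of its elements is. Every unit-regular ring is clean \cite{CamilloYu,CK}, and Nicholson asked in \cite{Nicholson99} whether every unit-regular ring is strongly clean.

Nielsen and \v{S}ter \cite[Section 2]{NS} showed that the answer is no, and theirs is the only earlier proof that we know. They realize a ring of Bergman \cite[Example 5.12]{Goodearl} as a ring of $\Z\times\Z$ matrices which have constant diagonals outside a corner of finite rank. Most of their work goes into the ring itself. Closure under multiplication has to be checked, corners of finite rank are put into a normal form, and unit-regularity is then proved by exhibiting two families of infinite $3\times 3$ block matrices together with their inverses.

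In Section \ref{Section:Example} we give a complete proof which avoids these steps. Our ring is the sum of a field of operators and the ideal of all finite rank operators. It is visibly a ring, and division by an element of the field reduces unit-regularity to the finite-dimensional case. Strong cleanness fails for a rank one perturbation of a multiplication operator, because its generalized eigenspaces for $0$ and $1$ are both infinite-dimensional. Section \ref{Section:Bergman}, which is not needed for the theorem, shows that the same arguments apply to the ring used in \cite{NS}.

Two ideas come from \cite{NS}: to work in a ring that is a field modulo finite rank operators, so that each idempotent is congruent to $0$ or $1$, and to test strong cleanness on a modified shift. The link between strong cleanness and Fitting decompositions is due to Nicholson \cite{Nicholson99}. The way we split a finite rank operator is standard, as is the role of lifting units in proving that an extension is unit-regular (see, for instance, \cite{Baccella}). What we add is the choice of a split extension, and an obstruction which depends on rank alone and not on the shape of a matrix. No result from the works just cited is used in our proofs.

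All rings are associative with $1$. Operators are $F$-linear, where $F$ is an arbitrary field, and are written on the left of their arguments.

\section{A unit-regular ring of operators on rational functions}\label{Section:Example}

Let $K=F(x)$, and write $V$ for $K$ regarded as a vector space over $F$. We view $K$ as a subfield of $\End_F(V)$, acting by multiplication. Let $I$ be the ideal of $\End_F(V)$ consisting of the operators of finite rank, and put
\[
R:=K+I.
\]
Being the sum of a subalgebra and an ideal, $R$ is an $F$-algebra. Since $V$ is infinite-dimensional, $I$ contains no invertible operator. Hence $K\cap I=0$, and $R/I\cong K$ is a field.

\begin{prop}\label{Prop:UR}
The algebra $R=K+I$ is unit-regular.
\end{prop}
\begin{proof}
Every element of $R$ has the form $k(c+f)$ with $0\neq k\in K$, $c\in\{0,1\}$, and $f\in I$. If $bub=b$, then $(kb)(uk^{-1})(kb)=kb$, so it suffices to treat $b=c+f$.

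As $f$ has finite rank, there is a finite-dimensional subspace $W\supseteq\im f$ with $W+\ker f=V$. Choose $N\subseteq\ker f$ with $V=W\oplus N$. Then $b$ restricts to an operator $b_0$ on $W$, and acts on $N$ as the scalar $c$. Since $W$ is finite-dimensional, $b_0u_0b_0=b_0$ for some automorphism $u_0$ of $W$. Extend $u_0$ to an automorphism $u$ of $V$ by the identity on $N$. Then $bub=b$, because $c^2=c$. Both $u-1$ and $u^{-1}-1$ vanish on $N$ and so lie in $I$. Thus $u$ is a unit of $R$.
\end{proof}

For $v\in V$, let $\lambda(v)\in F\subseteq V$ be the coefficient of $x^{-1}$ in the expansion of $v$ in descending powers of $x$. Then $\lambda$ is an operator of rank one, and we set
\[
a:=x-\lambda\in R,\qquad\text{that is,}\qquad a(v)=xv-\lambda(v).
\]
Given $c\in F$, consider the vectors $v_n:=(x-c)^{-n}$ for $n\geq 1$. The expansion of $v_n$ has leading term $x^{-n}$. Hence the $v_n$ are linearly independent, $\lambda(v_1)=1$, and $\lambda(v_n)=0$ for $n\geq 2$. It follows that
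\begin{equation}\label{Eq:Chain}
(a-c)v_1=0\qquad\text{and}\qquad (a-c)v_n=v_{n-1}\quad\text{for }n\geq 2.
\end{equation}

\begin{thm}\label{Thm:Main}
The element $a$ is not strongly clean in $R$. Thus, over every field, there is a unit-regular algebra which is not strongly clean.
\end{thm}
\begin{proof}
Suppose that $a=e+u$, where the idempotent $e\in R$ commutes with the unit $u\in R$. Since $R/I$ is a field, $e=c+f$ with $c\in\{0,1\}$ and $f\in I$. Then $a-c=u+f$ and $uf=fu$. Take the vectors $v_n$ for this $c$, and fix $n$ larger than the rank of $f$. Then $f$ kills some nonzero linear combination $v$ of $v_1,\ldots,v_n$. By \eqref{Eq:Chain},
\[
0=(a-c)^nv=(u+f)^nv=u^nv,
\]
which is impossible since $u$ is invertible.
\end{proof}

This completes the proof of the theorem of Nielsen and \v{S}ter. They also note that their example survives when the condition $ae=ea$ is weakened to $ae=eae$, so that their ring is not \emph{capably clean} in the sense of \cite{CDN}. The same is true of ours, on either side.

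\begin{prop}\label{Prop:OneSided}
If $e\in R$ is an idempotent with $ae=eae$ or $ea=eae$, then $a-e$ is not a unit.
\end{prop}
\begin{proof}
Suppose that $u:=a-e$ is a unit, and write $e=c+f$ and $a-c=u+f$ as before. The hypothesis says that $a$ preserves $\im e$ or $\ker e$. Since $f$ is $e$ or $e-1$, these two subspaces are $\im f$ and $\ker f$, in some order. Therefore $u=a-c-f$ preserves $\ker f$ or $\im f$.

If $u$ preserves $\ker f$, then $(u+f)^nv=u^nv$ for all $v\in\ker f$, and we reach the same contradiction as in Theorem \ref{Thm:Main}. If $u$ preserves the finite-dimensional space $\im f$, then so does $u^{-1}$. Putting $v_0:=0$, we can rewrite \eqref{Eq:Chain} as $v_n=u^{-1}(v_{n-1}-fv_n)$. By induction all the $v_n$ lie in $\im f$, contradicting their linear independence.
\end{proof}

\section{Connections with Bergman's ring}\label{Section:Bergman}

The ring $B$ of \cite{NS} consists of the $\Z\times\Z$ matrices over $F$ with the following property: for some Laurent series $g=\sum g_kt^k\in F(\!(t)\!)$ and some quadrant $\{(i,j):i<m,\ j\geq n\}$, the matrix agrees with the Toeplitz matrix $(g_{j-i})$ outside the quadrant and has finite rank on it. To apply the arguments above, we first describe $B$ by operators.

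Let $L=F(\!(t)\!)$ act on itself by multiplication. Let $p$ be the operator which deletes the terms of negative degree, and let $q=1-p$. All of these operators are $t$-adically continuous. The finite rank operators which vanish on $t^mF[[t]]$ for some $m$ form an ideal $J$ in the ring of continuous operators. For $g\in L$ put $\widetilde g:=pgp+qgq$. We have $qgp\in J$ for every $g$, and hence
\begin{equation}\label{Eq:Toeplitz}
\widetilde{gh}-\widetilde g\,\widetilde h=pg(qhp)+(qgp)hq\in J\qquad\text{for }g,h\in L.
\end{equation}
Thus $Q:=\{\widetilde g+f: g\in L,\ f\in J\}$ is a ring, and $Q/J\cong L$ is a field.

Represent a continuous operator by the matrix whose $i$th row lists the coefficients of the image of $t^i$. This representation is faithful and reverses products. The elements of $J$ give exactly the finite rank matrices supported in a quadrant as above. The operator $\widetilde g$ gives the matrix $(g_{j-i})$ with the blocks $\{i<0\leq j\}$ and $\{j<0\leq i\}$ replaced by zero, which changes only finitely many entries in the second block. Enlarging a quadrant adds finitely many rows and columns, so it does not affect finiteness of rank. It follows that the matrices of the elements of $Q$ are exactly those in $B$, and so $B\cong Q^{\mathrm{op}}$.

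\begin{prop}
The rings $Q$ and $B$ are unit-regular and are not strongly clean. Moreover, each contains an element satisfying the conclusion of Proposition \ref{Prop:OneSided}.
\end{prop}
\begin{proof}
The assertions are left-right symmetric, so it suffices to consider $Q$. The operators $t^{\pm1}$ differ from $\widetilde{t^{\pm1}}$ by elements of $J$, so $t$ is a unit of $Q$. If $h\in F[[t]]$ then $qhp=0$, so \eqref{Eq:Toeplitz} shows that $\widetilde h$ is a unit of $Q$ whenever $h$ is a unit of $F[[t]]$. Every nonzero Laurent series has the form $t^rh$ for such an $h$, and hence lifts to a unit of $Q$. Therefore each element of $Q$ is $k(c+f)$ with $k$ a unit, $c\in\{0,1\}$, and $f\in J$.

Now follow the proof of Proposition \ref{Prop:UR}, with $L$ in place of $V$. For large $m$, the space $t^mF[[t]]$ lies in $\ker f$ and meets the finite-dimensional space $W$ trivially, so $N$ can be chosen to contain it. Then $u-1$ and $u^{-1}-1$ lie in $J$, and $Q$ is unit-regular.

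Finally, put $x:=t^{-1}$ and let $\lambda(v)$ be the coefficient of $t$ in $v\in L$. Then $\lambda\in J$, so $a:=x-\lambda\in Q$, and \eqref{Eq:Chain} holds. Since $Q/J$ is a field and $J$ consists of finite rank operators, the proofs of Theorem \ref{Thm:Main} and Proposition \ref{Prop:OneSided} apply unchanged.
\end{proof}

\begin{remark}
The operator $a\in Q$ sends $t$ to $0$, and sends $t^i$ to $t^{i-1}$ for $i\neq1$. Up to a shift of indices, its matrix is the one tested in \cite{NS} with the single nonzero diagonal entry removed. That entry is used there to exclude the idempotents congruent to $1$. Here the vectors $(x-1)^{-n}$ exclude them, in the same way that the vectors $x^{-n}$ exclude the idempotents congruent to $0$.
\end{remark}

\begin{thebibliography}{9}

\bibitem{Baccella}
G.~Baccella, \emph{Semiartinian $V$-rings and semiartinian von Neumann regular rings}, J. Algebra \textbf{173} (1995), 587--612.

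\bibitem{CDN}
V.~Camillo, T.~J. Dorsey, and P.~P. Nielsen, \emph{Dedekind-finite strongly clean rings}, Comm. Algebra \textbf{42} (2014), no.~4, 1619--1629.

\bibitem{CK}
V.~Camillo and D.~Khurana, \emph{A characterization of unit regular rings}, Comm. Algebra \textbf{29} (2001), no.~5, 2293--2295.

\bibitem{CamilloYu}
V.~Camillo and H.-P. Yu, \emph{Exchange rings, units and idempotents}, Comm. Algebra \textbf{22} (1994), no.~12, 4737--4749.

\bibitem{Ehrlich}
G.~Ehrlich, \emph{Unit-regular rings}, Portugal. Math. \textbf{27} (1968), 209--212.

\bibitem{Goodearl}
K.~R. Goodearl, \emph{Von Neumann Regular Rings}, second ed., Krieger, Malabar, FL, 1991.

\bibitem{Nicholson77}
W.~K. Nicholson, \emph{Lifting idempotents and exchange rings}, Trans. Amer. Math. Soc. \textbf{229} (1977), 269--278.

\bibitem{Nicholson99}
W.~K. Nicholson, \emph{Strongly clean rings and Fitting's lemma}, Comm. Algebra \textbf{27} (1999), no.~8, 3583--3592.

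\bibitem{NS}
P.~P. Nielsen and J.~\v{S}ter, \emph{Connections between unit-regularity, regularity, cleanness, and strong cleanness of elements and rings}, arXiv:1510.03305 (2015). A revised version appeared in Trans. Amer. Math. Soc. \textbf{370} (2018); our references and comparisons are to the preprint.

\end{thebibliography}

\end{document}
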